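\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\yb}{\bar{y}}
\newcommand{\rt}{\varnothing}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Arboreal Galois groups: A short proof]
{Arboreal Galois groups of quadratic polynomials with strictly preperiodic critical point: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benedetto, Ghioca, Juul, and Tucker determined when the arboreal Galois group of $z^2+c$, with $0$ strictly preperiodic, equals an explicit group defined by parity conditions. We give a short, self-contained proof of their theorem, covering all of its cases over every field of characteristic other than $2$.
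\end{abstract}

\maketitle

\section{Introduction}

\subsection{General notation}
Fix a field $k$ in which $2\neq 0$, an algebraic closure $\kbar$, a polynomial $f(z)=z^2+c\in k[z]$, and a point $x_0\in k$. Writing $f^n$ for the $n$-th iterate of $f$, put
\[ K_n:=k\big(f^{-n}(x_0)\big),\qquad K_\infty:=\bigcup_n K_n,\qquad G_n:=\Gal(K_n/k)\quad (n\leq\infty). \]
We call $x_0$ \emph{postcritical} if $x_0=f^i(0)$ for some $i\geq 1$. Otherwise the disjoint union of the sets $f^{-n}(x_0)$ is a binary rooted tree, on which the \emph{arboreal Galois group} $G_\infty$ acts faithfully. As in \cite{BGJT3}, isomorphisms between groups acting on trees are required to be equivariant.

\subsection{Strictly preperiodic critical points}
Assume throughout that $0$ is strictly preperiodic, and take $r>s\geq 1$ minimal with
\[ f^r(0)=-f^s(0). \]
Then $c\neq 0$, and the postcritical points are $f(0),\ldots,f^r(0)$. We also assume $r\geq 3$, which excludes only $z^2-2$. There are three cases. To each we attach an element $\gamma\in\kbar$ and an integer $e$, where $\zeta_m$ denotes a primitive $m$-th root of unity.
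\[
\begin{array}{l|l|c|c}
\text{case} & \text{range} & \gamma & e\\ \hline
\text{general long-tail} & s\geq 2,\ r\geq 4 & \zeta_4 & 1\\
\text{special long-tail} & s=2,\ r=3 & \zeta_8 & 2\\
\text{short-tail} & s=1,\ r\geq 3 & \sqrt{2} & 1
\end{array}
\]

\subsection{Earlier work}
For a transcendental root point, Pink \cite{Pink} computed the geometric and arithmetic Galois groups. He identified the geometric group, through a semirigidity theorem, with a group given by recursive generators. Adams and Hyde \cite{AH} extended this analysis to unicritical polynomials. The corresponding discrete groups over $\mathbb{C}$ had been described by Bartholdi and Nekrashevych \cite{BN}.

Benedetto, Ghioca, Juul, and Tucker treated arbitrary root points, for periodic critical point in \cite{BGJT2} and in our setting in \cite{BGJT3}. The main theorem of \cite{BGJT3} is Theorem~\ref{thm:main} below. Its proof there uses Pink's description of the geometric group and his formula for the orders of its finite quotients, a $2$-adic study of the parameters $c$, and a specialization theorem from \cite{BGJT1}. The special long-tail case needs a long separate calculation.

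\subsection{Our approach}
We avoid all of these inputs by means of three observations.
\begin{itemize}
\item The special long-tail and short-tail cases are governed by the same two quadratic identities (Lemma~\ref{lem:UV}), so one sign computation serves both.
\item The parity conditions of \cite{BGJT3} describe exactly the automorphisms that carry one ``coherent'' labeling of the tree to another. This shows at once that they define a group $M_\infty$, that $G_\infty\subseteq M_\infty$, and that $M_\infty$ maps onto $\FF_2^{r+e}$.
\item It then suffices to know that $M_\infty$ has $r+e$ generators at each finite level. A direct induction gives this, with no need to compute the order of the group.
\end{itemize}

Several ingredients are borrowed, although we prove everything we use. From \cite{BGJT2,BGJT3} come the products $E_m$, the ratio $\iota$, the expressions $X\pm Y$, the level-by-level choice of labels, and the short-tail version of Section~\ref{sec:root2}. The generators in Section~\ref{sec:gens} are Pink's, and our use there of a normal subgroup with dihedral quotient is adapted from \cite[Section~3]{Pink}. The idea of testing maximality on the Frattini quotient is taken from \cite{BGJT1}.

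\subsection{Tree labelings}
Let $T$ be the tree of finite words in $a,b$. Its root is the empty word $\rt$, the children of $y$ are $ya$ and $yb$, and the nodes $yw$ are said to lie \emph{above} $y$. The \emph{level} of a word is its length, and $T_n$ consists of the levels $0,\ldots,n$. For $y\neq\rt$, let $\yb$ be the sibling of $y$.

Suppose $x_0$ is not postcritical. A \emph{labeling} is a map $\lambda:T\to\kbar$ such that $\lambda(\rt)=x_0$ and, for each $y$, the two roots of $f(z)=\lambda(y)$ are $\lambda(ya)$ and $\lambda(yb)$. Thus $\lambda(yb)=-\lambda(ya)\neq 0$. Given one labeling $\lambda$, every labeling is $\lambda\sigma:=\lambda\circ\sigma$ for a unique $\sigma\in\Aut(T)$. In particular, $\lambda$ identifies $G_\infty$ with a closed subgroup of $\Aut(T)$: an element $\varphi\in G_\infty$ corresponds to the $\sigma$ with $\varphi\circ\lambda=\lambda\sigma$.

For $\sigma\in\Aut(T)$, define $\Par(\sigma,y)\in\FF_2$ to be $0$ if $\sigma(ya)=\sigma(y)a$, and $1$ otherwise. For $m\geq 1$, set
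\[ S_m(\sigma,y):=\sum_{w\in\{a,b\}^{m-1}}\Par(\sigma,yw), \]
and for $y\neq\rt$, set
\[ P(\sigma,y):=S_r(\sigma,y)+S_s(\sigma,\yb). \]
In the short-tail and special long-tail cases, also set
\begin{align*}
Q(\sigma,y)&:=\begin{cases}
S_{r-1}(\sigma,yb) & \text{if } s=1,\\[2pt]
\displaystyle\sum_{v\in\{ya,yb\}}\big(S_1(\sigma,v)+S_2(\sigma,va)+S_1(\sigma,vb)\big) & \text{if } (r,s)=(3,2),
\end{cases}\\
R(\sigma,x)&:=Q(\sigma,xa)+Q(\sigma,xb)+S_s(\sigma,xa)\,S_s(\sigma,xb).
\end{align*}
In the general long-tail case, put $R:=0$.

\begin{defin}\label{def:M}
Let $M_\infty$ be the set of $\sigma\in\Aut(T)$ for which $P(\sigma,\cdot)$ and $R(\sigma,\cdot)$ are constant, with $P(\sigma,\cdot)=0$ if $s=1$. Let $B_\infty$ be the subset on which both constants are $0$. Write $M_n$ and $B_n$ for the images of these sets in $\Aut(T_n)$.
\end{defin}

In the notation of \cite{BGJT3}, our $P(\sigma,xa)$ and $P(\sigma,xb)$ are $P^a_{r,s}(\sigma,x)$ and $P^b_{r,s}(\sigma,x)$, and our $R$ is $R_{r,1}$ or $R_{3,2}$, term for term. Hence $M_n$ and $B_n$ are exactly the groups $\tilde{M}_{r,s,n}$ and $\tilde{B}_{r,s,n}$ of \cite[Section~7]{BGJT3}, for all $n\leq\infty$.

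\subsection{Main result}
Put $D_1:=x_0-c$, and $D_i:=f^i(0)-x_0$ for $2\leq i\leq r$.

\begin{thm}[\cite{BGJT3}]\label{thm:main}
If $x_0$ is not postcritical, then there is a labeling under which $G_\infty$ is a subgroup of the group $M_\infty$, and for any such labeling the following are equivalent.
\begin{enumerate}
\item $[k(\gamma,\sqrt{D_1},\ldots,\sqrt{D_r}):k]=2^{r+e}$.
\item $[K_{r+e}:k]=|M_{r+e}|$.
\item $G_{r+e}=M_{r+e}$.
\item $G_n=M_n$ for all $n\geq 1$.
\item $G_\infty\cong M_\infty$.
\end{enumerate}
If $x_0$ is postcritical, then all five statements fail.
\end{thm}

\subsection{Outline of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:root2} express $\sqrt{-1}$ and $\sqrt{2}$ in terms of a labeling, and find how these expressions change with the labeling. Section~\ref{sec:coherent} deduces that $G_\infty\subseteq M_\infty$. Section~\ref{sec:gens} gives generators for $B_n$, and Section~\ref{sec:obtain} completes the proof. Until its last paragraph, we assume that $x_0$ is not postcritical. Conclusions about $M_n$ and $B_n$ alone do not depend on this assumption, since we may always pass to the root point $t$ over $k(t)$.

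\section{Preliminary results}\label{sec:prelim}

\subsection{Products of preimages}
For a labeling $\lambda$, a node $y$, and $m\geq 1$, define
\[ E_m^\lambda(y):=\prod_{w\in\{a,b\}^{m-1}}\lambda(ywa)\neq 0,
\qquad\text{and for } y\neq\rt,\quad
\iota^\lambda(y):=\frac{E_r^\lambda(y)}{E_s^\lambda(\yb)}. \]
Here and below, an omitted superscript means $\lambda$. Note that $E_{m+1}(y)=E_m(ya)E_m(yb)$.

\begin{lemma}\label{lem:E}
Let $\lambda$ be a labeling and $\sigma\in\Aut(T)$.
\begin{itemize}
\item[(a)] $E_1(y)^2=\lambda(y)-c$, and $E_m(y)^2=f^m(0)-\lambda(y)$ for $m\geq 2$.
\item[(b)] $\iota(y)^2=-1$ if $s\geq 2$, and $\iota(y)^2=1$ if $s=1$.
\item[(c)] $E_m^{\lambda\sigma}(y)=(-1)^{S_m(\sigma,y)}E_m(\sigma y)$ and $\iota^{\lambda\sigma}(y)=(-1)^{P(\sigma,y)}\iota(\sigma y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $u:=\lambda(ya)=E_1(y)$ satisfies $u^2=\lambda(y)-c$. By induction on $m\geq 1$,
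\[ E_{m+1}(y)^2=E_m(ya)^2E_m(yb)^2=\big(f^m(0)-u\big)\big(f^m(0)+u\big)=f^{m+1}(0)-\lambda(y), \]
proving (a). Part (b) follows, since $f^r(0)-\lambda(y)=-\big(f^s(0)-\lambda(\yb)\big)$. For (c), multiply the equations $\lambda(\sigma(ywa))=(-1)^{\Par(\sigma,yw)}\lambda(\sigma(yw)a)$ over all $w$, and use the fact that $\sigma$ takes siblings to siblings.
\end{proof}

Call $\lambda$ \emph{balanced} if the function $\iota^\lambda$ is constant, with value $1$ if $s=1$.

\subsection{Finite $2$-groups}
We need the following form of the Burnside basis theorem.

\begin{lemma}\label{lem:burnside}
Let $M$ be a finite $2$-group generated by $m$ elements, and let $\psi:M\to\FF_2^m$ be a homomorphism. If a subgroup $G\subseteq M$ satisfies $\psi(G)=\FF_2^m$, then $G=M$.
\end{lemma}

\begin{proof}
There are at most $2^m$ homomorphisms $M\to\FF_2$, so all of them factor through $\psi$. Hence no nonzero one vanishes on $G$. But every proper subgroup of a finite $2$-group lies in a subgroup of index $2$.
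\end{proof}

\section{The short-tail and special long-tail cases}\label{sec:root2}
In this section, either $s=1$ or $(r,s)=(3,2)$.

\subsection{A square root of $2$ in the backward orbit}
Given a labeling and a node $y\neq\rt$, we define two quantities $U(y)$ and $V(y)$. If $s=1$, let
\[ U(y):=E_{r-1}(ya),\qquad V(y):=E_{r-1}(yb). \]
If $(r,s)=(3,2)$, put $X(v):=E_2(va)E_1(vb)$ and $Y(v):=E_2(vb)E_1(va)$, and let
\[ U(y):=\prod_{v\in\{ya,yb\}}\big(X(v)+Y(v)\big),\qquad
V(y):=\prod_{v\in\{ya,yb\}}\big(X(v)-Y(v)\big). \]

\begin{lemma}\label{lem:UV}
Let $\lambda$ be balanced and $y\neq\rt$. Then $U(y)V(y)\neq 0$, and
\begin{equation}\label{eq:UV}
V(y)^2+U(y)^2=V(\yb)^2+U(\yb)^2,\qquad V(y)^2-U(y)^2=2U(\yb)V(\yb).
\end{equation}
\end{lemma}

\begin{proof}
If $s=1$, then $U(y)V(y)=E_r(y)=E_1(\yb)$. By Lemma~\ref{lem:E}(a), we also have $V(y)^2+U(y)^2=2f^{r-1}(0)$ and $V(y)^2-U(y)^2=2E_1(y)$. These formulas, for $y$ and $\yb$, give the result.

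Now let $(r,s)=(3,2)$, and put $d:=f^2(0)=c^2+c$ and $q:=-c-cd$. The relation $f^3(0)=-f^2(0)$ reads $c^4+2c^3+2c^2+2c=0$, which says that $2q=c^4$. Let $v$ be a child of $y$, and put $u:=\lambda(va)$ and $p:=E_2(\yb)$. By Lemma~\ref{lem:E}(a),
\begin{align*}
X(v)^2&=(d-u)(-u-c)=\lambda(v)+q-c^2u,\\
Y(v)^2&=(d+u)(u-c)=\lambda(v)+q+c^2u.
\end{align*}
Since $\iota$ is constant and $\iota^2=-1$, we have
\begin{equation}\label{eq:XY}
X(v)Y(v)=E_3(v)E_2(v)=\iota E_2(\bar v)E_2(v)=\iota E_3(y)=-E_2(\yb).
\end{equation}
Thus $X(v)^2-Y(v)^2=-2c^2u$ and $(X(v)\pm Y(v))^2=2(\lambda(v)+q\mp p)$. Multiplying over both children $v$ gives $U(y)V(y)=4c^4E_2(y)\neq 0$ and
\[ U(y)^2=4\big((q-p)^2-\lambda(ya)^2\big),\qquad V(y)^2=4\big((q+p)^2-\lambda(ya)^2\big). \]
Hence $V(y)^2-U(y)^2=16qp=8c^4E_2(\yb)=2U(\yb)V(\yb)$. Finally, $p^2=d+\lambda(y)$ and $\lambda(ya)^2=\lambda(y)-c$, so $V(y)^2+U(y)^2=8(q^2+d+c)$ is independent of $y$.
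\end{proof}

\begin{lemma}\label{lem:delta}
Let $\lambda$ be balanced. For each node $x$ there is a square root $\delta(x)=\delta^\lambda(x)$ of $2$ such that both children $y$ of $x$ satisfy
\begin{equation}\label{eq:delta}
\delta(x)=\frac{V(y)+U(y)}{V(\yb)}=\frac{V(y)-U(y)}{U(\yb)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $U,V$ for the values at $xa$, and $\bar U,\bar V$ for those at $xb$. By \eqref{eq:UV},
\[ (V+U)^2=(\bar V^2+\bar U^2)+(\bar V^2-\bar U^2)=2\bar V^2, \]
so $V+U=\delta\bar V$ with $\delta^2=2$. Then $V-U=2\bar U\bar V/(V+U)=\delta\bar U$. Adding and subtracting these two equations yields $\bar V+\bar U=\delta V$ and $\bar V-\bar U=\delta U$.
\end{proof}

\begin{remark}\label{rem:local}
The quantity $\delta(x)$ involves only labels at most $r+e$ levels above $x$. The proofs above use balancedness only at the nodes $1$ to $e$ levels above $x$.
\end{remark}

\subsection{Changing the labeling}

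\begin{lemma}\label{lem:R}
If $\lambda$ and $\lambda\sigma$ are both balanced, then $\delta^{\lambda\sigma}(x)=(-1)^{R(\sigma,x)}\delta(\sigma x)$ for every node $x$.
\end{lemma}

\begin{proof}
We mark quantities computed from $\lambda\sigma$ with a star.

\medskip
\textbf{Step 1}. We claim that for $y\in\{xa,xb\}$ there are $t_y,\beta_y\in\FF_2$ with
\begin{equation}\label{eq:star}
\big(U^*(y),V^*(y)\big)=(-1)^{\beta_y}\cdot
\begin{cases}
\big(\pm U(\sigma y),\,V(\sigma y)\big) & \text{if } t_y=0,\\
\big(\pm V(\sigma y),\,U(\sigma y)\big) & \text{if } t_y=1,
\end{cases}
\end{equation}
and with $\beta_y+\beta_{\yb}+t_yt_{\yb}=R(\sigma,x)$.

If $s=1$, this is Lemma~\ref{lem:E}(c), with $t_y=S_1(\sigma,y)$ and $\beta_y=Q(\sigma,y)$.

If $(r,s)=(3,2)$, take $t_y=S_2(\sigma,\yb)$. For a child $v$ of $y$, put $\xi:=S_2(\sigma,va)+S_1(\sigma,vb)$. Let $(X',Y')$ be the pair $(X(\sigma v),Y(\sigma v))$, in reverse order if $S_1(\sigma,v)=1$. Lemma~\ref{lem:E}(c) gives $X^*(v)=(-1)^\xi X'$, and \eqref{eq:XY} for the two labelings gives $X^*(v)Y^*(v)=(-1)^{t_y}X'Y'$. Therefore
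\[ X^*(v)\pm Y^*(v)=(-1)^\xi\big(X'\pm(-1)^{t_y}Y'\big). \]
In particular,
\[ X^*(v)-Y^*(v)=\begin{cases}
(-1)^{\xi+S_1(\sigma,v)}\big(X(\sigma v)-Y(\sigma v)\big) & \text{if } t_y=0,\\
(-1)^{\xi}\big(X(\sigma v)+Y(\sigma v)\big) & \text{if } t_y=1.
\end{cases} \]
Multiply over both $v$. Since $\sum_v S_1(\sigma,v)=S_2(\sigma,y)=t_{\yb}$, we get \eqref{eq:star} with $\beta_y=Q(\sigma,y)+t_yt_{\yb}$. The claim follows.

\medskip
\textbf{Step 2}. By \eqref{eq:UV} and \eqref{eq:star},
\[ 2U^*(y)V^*(y)=V^*(\yb)^2-U^*(\yb)^2=(-1)^{t_{\yb}}\,2U(\sigma y)V(\sigma y), \]
so the sign $\pm$ in \eqref{eq:star} is $(-1)^{t_{\yb}}$. Write $U,V$ for the values at $\sigma y$, and $\bar U,\bar V$ for those at $\sigma\yb$. Then $\delta^*(x)=(V^*(y)+U^*(y))/V^*(\yb)$ is $(-1)^{\beta_y+\beta_{\yb}}$ times
\[ \frac{V+U}{\bar V},\qquad \frac{U+V}{\bar V},\qquad \frac{V-U}{\bar U},\qquad\text{or}\qquad \frac{U-V}{\bar U}, \]
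according as $(t_y,t_{\yb})$ is $(0,0)$, $(1,0)$, $(0,1)$, or $(1,1)$. By \eqref{eq:delta}, this fraction is always $(-1)^{t_yt_{\yb}}\delta(\sigma x)$.
\end{proof}

\section{Coherent labelings}\label{sec:coherent}
We return to all three cases. Call a labeling $\lambda$ \emph{coherent} if it is balanced and, in the two cases of Section~\ref{sec:root2}, the function $\delta^\lambda$ is constant. For such $\lambda$, let $\Theta(\lambda)$ be the list $E_1(\rt),\ldots,E_r(\rt)$ followed by
\[ \iota \quad\text{(general long-tail)},\qquad \iota,\delta\quad\text{(special long-tail)},\qquad \delta\quad\text{(short-tail)}. \]
Its $r+e$ entries are nonzero square roots of $D_1,\ldots,D_r$ and of $-1$, $2$, or both. Similarly, for $\sigma\in M_\infty$, let $\psi(\sigma)\in\FF_2^{r+e}$ be the list $S_1(\sigma,\rt),\ldots,S_r(\sigma,\rt)$, followed by $P(\sigma,a)$ in the position of $\iota$ and $R(\sigma,\rt)$ in the position of $\delta$. Note that $\psi(\sigma)$ depends only on the restriction of $\sigma$ to $T_{r+e}$.

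\subsection{Existence}

\begin{lemma}\label{lem:exist}
Each of the $2^{r+e}$ choices of these square roots equals $\Theta(\lambda)$ for some coherent $\lambda$.
\end{lemma}

\begin{proof}
We label one level $n$ at a time, first arbitrarily, and then correcting by \emph{swaps}, that is, by exchanging the labels of two siblings at level $n$. For $n\leq r$, any one swap negates $E_n(\rt)$, so we can give $E_n(\rt)$ its prescribed value.

Let $n>r$. For each $y$ at level $n-r$, one swap above $y$ negates $\iota(y)$ and changes no other value of $\iota$ defined so far. So we can give all these $\iota(y)$ the prescribed value (which is $1$ if $s=1$).

In the two cases of Section~\ref{sec:root2}, Remark~\ref{rem:local} now shows that $\delta(x)$ is defined, with $\delta(x)^2=2$, for each $x$ at level $n-r-e$. If it has the wrong sign, put $v:=xa^e$, and make one swap above $va$ and one above $vb$. This negates both $E_{r-1}(va)$ and $E_{r-1}(vb)$, so it preserves $\iota$. It negates both $U(xa)$ and $V(xa)$; in the special long-tail case, this is because it negates both $X(v)$ and $Y(v)$. Hence it negates $\delta(x)$, and it changes no other value of $\delta$ defined so far.
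\end{proof}

\subsection{The arboreal subgroup and the action of Galois}

\begin{thm}\label{thm:embed}
The set $M_\infty$ is a closed subgroup of $\Aut(T)$, and $\psi:M_\infty\to\FF_2^{r+e}$ is a surjective homomorphism. Under any coherent labeling we have $G_\infty\subseteq M_\infty$ and
\[ |\psi(G_\infty)|=\big[k(\gamma,\sqrt{D_1},\ldots,\sqrt{D_r}):k\big]. \]
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:E}(c) and~\ref{lem:R}, \emph{every} coherent $\lambda$ satisfies
\begin{equation}\label{eq:torsor}
M_\infty=\{\sigma:\lambda\sigma\text{ is coherent}\},\qquad
\Theta(\lambda\sigma)=(-1)^{\psi(\sigma)}\Theta(\lambda)\quad(\sigma\in M_\infty),
\end{equation}
with signs applied entry by entry. Fix one such $\lambda$, and let $\sigma,\sigma'\in M_\infty$. Applying \eqref{eq:torsor} to both $\lambda$ and $\lambda\sigma$ shows that $\sigma\sigma',\sigma^{-1}\in M_\infty$ and that $\psi(\sigma\sigma')=\psi(\sigma)+\psi(\sigma')$. Lemma~\ref{lem:exist} says that $\psi$ is onto. The group $M_\infty$ is closed because each of its defining equations involves finitely many parities.

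The quantities $E_m$, $\iota$, and $\delta$ are rational functions of the labels with integer coefficients. So for $\varphi\in G_\infty$, the labeling $\varphi\circ\lambda$ is coherent, and $\Theta(\varphi\circ\lambda)=\varphi(\Theta(\lambda))$. By \eqref{eq:torsor}, we have $\varphi\in M_\infty$, and $\psi(\varphi)=0$ exactly when $\varphi$ fixes the entries of $\Theta(\lambda)$. These entries generate $k(\gamma,\sqrt{D_1},\ldots,\sqrt{D_r})$, since $k(\zeta_8)=k(\zeta_4,\sqrt2)$.
\end{proof}

The set $B_\infty$ is the kernel of the last $e$ coordinates of $\psi$. It is therefore a normal subgroup of $M_\infty$, and
\begin{equation}\label{eq:index}
M_\infty/B_\infty\cong\FF_2^e.
\end{equation}

\section{Generating the groups $B_n$}\label{sec:gens}

\subsection{Pink's generators}
For $g,h\in\Aut(T)$, let $(g,h)$ be the automorphism $aw\mapsto a\,g(w)$, $bw\mapsto b\,h(w)$. Let $\tau$ exchange $aw$ and $bw$ for all $w$, so that $\tau(g,h)\tau=(h,g)$. Abbreviate $S_m(g):=S_m(g,\rt)$ and $Q(g):=Q(g,\rt)$. The map $S_m$ is a homomorphism, since it is the parity of the permutation induced on level $m$.

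Membership in $B_\infty$ means that at each node $x$ we have $P(\sigma,xa)=P(\sigma,xb)=R(\sigma,x)=0$. For $\sigma=(g,h)$, these conditions at $ax$ and $bx$ are the conditions on $g$ and $h$ at $x$. At the root, they read
\begin{equation}\label{eq:root}
S_r(g)=S_s(h),\qquad S_s(g)=S_r(h),\qquad Q(g)+Q(h)=S_s(g)S_s(h),
\end{equation}
where the last equation is omitted in the general long-tail case. Thus $(g,h)\in B_\infty$ if and only if $g,h\in B_\infty$ and \eqref{eq:root} holds.

Following \cite{Pink}, define $\alpha_1,\ldots,\alpha_r\in\Aut(T)$, one level at a time, by
\[ \alpha_1=\tau,\qquad \alpha_{s+1}=(\alpha_s,\alpha_r),\qquad \alpha_{i+1}=(\alpha_i,1)\quad (i\neq s,r). \]
Induction on the level shows that $\alpha_i^2=1$, and that $a^{i-1}$ is the only node of level less than $r$ at which $\alpha_i$ has parity $1$. In particular, for $m\leq r$ we have $S_m(\alpha_i)=1$ if and only if $m=i$.

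\begin{lemma}\label{lem:inB}
Each $\alpha_i$ lies in $B_\infty$.
\end{lemma}

\begin{proof}
Both $1$ and $\tau$ lie in $B_\infty$, because no condition involves the parity at the root. By induction on the level of $x$, it remains to check \eqref{eq:root} for $(\alpha_s,\alpha_r)$ and for $(\alpha_i,1)$ with $i\neq s,r$. The first two equations are clear, and $S_s(g)S_s(h)=0$ for each of these pairs.

If $s=1$, then $Q(\alpha_i)=0$ for all $i$, because $Q$ involves only nodes of level $r-1$ that begin with $b$. If $(r,s)=(3,2)$, then $Q$ is the sum of the parities at
\begin{equation}\label{eq:Qnodes}
a,\quad b,\quad ab,\quad bb,\quad aaa,\quad aab,\quad baa,\quad bab.
\end{equation}
The nodes of parity $1$ are $\rt$ for $\alpha_1$, $a$ for $\alpha_2$, and $b^jaa$ ($j\geq0$) for $\alpha_3$. So $Q(\alpha_1)=0$ and $Q(\alpha_2)=Q(\alpha_3)=1$, as required.
\end{proof}

\subsection{Induction on the level}

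\begin{thm}\label{thm:gens}
For every $n\geq 1$, the restrictions of $\alpha_1,\ldots,\alpha_r$ to $T_n$ generate $B_n$.
\end{thm}

\begin{proof}
Let $\Gamma:=\langle\alpha_1,\ldots,\alpha_r\rangle\subseteq B_\infty$ and $L:=\{g\in\Gamma:(g,1)\in\Gamma\}$. The group $\Gamma$ contains $(\alpha_s,\alpha_r)$, its conjugate $(\alpha_r,\alpha_s)$, and $(\alpha_i,1)$ for $i\neq s,r$. So every element of $\Gamma$ is the first coordinate of a pair in $\Gamma$, and (conjugating by $\tau$) the second coordinate of another. It follows that $L$ is normal in $\Gamma$. As $L$ contains $\alpha_i$ for $i\neq s,r$, we get
\[ \Gamma=L\cdot\langle\alpha_s,\alpha_r\rangle. \]

For $m\leq r$, the group $\Gamma$ maps onto $\Aut(T_m)$. Indeed, if it maps onto $\Aut(T_{m-1})$, then the conjugates of $\alpha_m$ restrict on $T_m$ to all the transpositions of siblings at level $m$. This proves the theorem for $n\leq r$. We now assume it for some $n\geq r$ and prove it for $n+1$. Write $g\equiv g'$ if $g$ and $g'$ agree on $T_n$.

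\medskip
\textbf{Step 1}. Let $\sigma\in B_\infty$. We must match $\sigma$ on $T_{n+1}$ by an element of $\Gamma$, so we may multiply $\sigma$ by elements of $\Gamma$. Using $\tau$, we arrange that $\sigma=(g,h)$. Then $g,h\in B_\infty$, so each agrees on $T_n$ with an element of $\Gamma$. Using a pair in $\Gamma$ with suitable second coordinate, we arrange that $h\equiv1$. Using a pair $(\ell,1)$ with $\ell\in L$, we further arrange that $g\equiv\eta$, where $\eta$ is an alternating word in the involutions $\alpha_s$ and $\alpha_r$.

By \eqref{eq:root}, we have $S_s(\eta)=S_r(\eta)=0$, so each letter occurs in $\eta$ an even number of times. Hence $\eta$ is a power of the commutator
\[ \omega:=(\alpha_s\alpha_r)^2. \]
It suffices to show that $\eta\equiv\ell$ for some $\ell\in L$, for then $\sigma$ agrees with $(\ell,1)\in\Gamma$ on $T_{n+1}$.

\medskip
\textbf{Step 2}. Consider the general long-tail case. If $r\geq s+2$, then $\alpha_1\in L$, and
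\[ \alpha_1\alpha_s\alpha_1=(1,\alpha_{s-1})\quad\text{commutes with}\quad\alpha_r=(\alpha_{r-1},1). \]
If $r=s+1$, then $s\geq3$, so $\alpha_2\in L$, and
\[ \alpha_2\alpha_s\alpha_2=\big((1,\alpha_{s-2}),1\big)\quad\text{commutes with}\quad\alpha_r=\big((\alpha_{s-1},1),\alpha_r\big). \]
Either way, $\alpha_s$ and $\alpha_r$ commute modulo $L$. Thus $\omega\in L$, and so $\eta\in L$.

The first of these arguments also covers the special long-tail case when $n=3$. There $\alpha_1\in L$, and $\alpha_1\alpha_2\alpha_1=(1,\tau)$ commutes with $(\alpha_2,1)\equiv\alpha_3$. So $\omega$ agrees on $T_3$ with an element of $L$.

\medskip
\textbf{Step 3}. There remain the short-tail case, and the special long-tail case with $n\geq4$. Here $Q$ depends only on the restriction to $T_n$, so \eqref{eq:root} gives $Q(\eta)=0$.

If $s=1$, then $\alpha_1\alpha_r=\tau(\alpha_{r-1},1)$. Hence $\omega=(\alpha_{r-1},\alpha_{r-1})$, and $Q(\omega)=S_{r-1}(\alpha_{r-1})=1$. If $(r,s)=(3,2)$, then $\alpha_2\alpha_3=(\tau\alpha_2,\alpha_3)$. Hence $\omega=((\tau,\tau),1)$ has parity $1$ exactly at $aa$ and $ab$, and $Q(\omega)=1$ by \eqref{eq:Qnodes}. In both cases $\omega^2=1$, so $\eta\in\{1,\omega\}$. Since $Q(\eta)=0$, we conclude that $\eta=1\in L$.
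\end{proof}

\section{Proof of the main theorem}\label{sec:obtain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $x_0$ is not postcritical. A coherent labeling exists by Lemma~\ref{lem:exist}, and it gives $G_\infty\subseteq M_\infty$ by Theorem~\ref{thm:embed}. Under any labeling with this inclusion, $G_n=M_n$ is equivalent to $|G_n|=|M_n|$. So none of the five statements depends on the labeling, and we may use a coherent one.

The implications (4)$\Rightarrow$(3)$\Leftrightarrow$(2) are now clear. We have (4)$\Rightarrow$(5) because both groups are closed, and (5)$\Rightarrow$(4) because an equivariant isomorphism gives $|G_n|=|M_n|$ for all $n$.

By Theorem~\ref{thm:embed}, statement (1) says that $\psi(G_\infty)=\FF_2^{r+e}$. Since $\psi$ is surjective and factors through $M_{r+e}$, we get (3)$\Rightarrow$(1). Conversely, assume (1), and let $n\geq r+e$. By Theorem~\ref{thm:gens} and \eqref{eq:index}, the finite $2$-group $M_n$ is generated by $r+e$ elements. Lemma~\ref{lem:burnside} then gives $G_n=M_n$. Restricting to lower levels proves (4).

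Finally, suppose $x_0=f^i(0)$ with $1\leq i\leq r$. Then $D_i=0$, so (1) fails. For $n\geq r$, let $F$ be the splitting field of $f^n(z)-t$ over $k(t)$. Theorem~\ref{thm:embed}, applied to the root point $t$, gives $[F:k(t)]\leq|M_n|$. By Lemma~\ref{lem:E}(a), the field $F$ contains a square root of $t-x_0$ or of $x_0-t$. So any place of $F$ over $t=x_0$ is ramified, and its residue field has degree at most $|M_n|/2$ over $k$. The roots of the monic polynomial $f^n(z)-t$ are integral at this place, so $f^n(z)-x_0$ splits in that residue field. Thus $|G_n|<|M_n|$ for all $n\geq r$, and (2)--(5) fail too.
\end{proof}

\end{document}
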